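\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{The Covert Capacity of Networks of Gaussian Links\\
with Unknown Transmission Times and Limited Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice communicates with Bob across an arbitrary network of point-to-point
additive white Gaussian noise (AWGN) links, while a warden who taps every link
tries to decide whether the network is active. The nodes may relay, mix and feed
back signals in any causal manner. We determine the exact covert capacity at
every secret-key rate, provided that the warden's signal-to-noise ratio on each
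link is at least $24$ times the receiver's. With an unlimited key, no condition
on the gains is needed. The capacity is the value of a flow problem. It is given
by an electrical flow when the links are used simultaneously, by a maximum flow
when each link hides in its own time slot, and by a shortest path when key is
scarce. Decode-and-forward routing is always optimal, and interaction saves no
key. The converse rests on a strong data-processing inequality for interactive
protocols whose constant is exactly that of one-way communication, whatever the
number of rounds.
\end{abstract}

\section{Introduction}
Covert communication asks how much Alice can tell Bob without a warden, Willie,
noticing that she has transmitted. Over $n$ uses of an AWGN link the answer is of
order $\sqrt n$ \cite{bash13}, and the constant is known \cite{wang16,bloch16}.
Two resources shape this limit. One is Willie's ignorance. Bash, Goeckel and
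Towsley \cite{bash16} showed that hiding the transmission in one of $T$ slots
raises the order to $\min\{\sqrt{n\log T},n\}$. The other is secret key. If
Willie's signal-to-noise ratio (SNR) is $g>1$ times Bob's, a one-way code
consumes $g-1$ nats of key for each nat delivered \cite{bloch16,bounhar24}.

The conclusion of \cite{bash16} names covert networks as the next goal. The
obstacle there is the converse. Relays can amplify, compress or combine what they
hear. Links also carry traffic in both directions, and feedback is known to turn
channel noise into secret key even against a better receiver \cite{maurer93}.
A bound on the key must account for all of this, over arbitrarily many rounds.

We solve the problem for every network of point-to-point Gaussian links. Let $g_e$
be the ratio of Willie's SNR to the receiver's SNR on link $e$. Time consists of
$T$ slots of $n$ symbol periods, and we treat three timing models:
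\begin{enumerate}
\item[(i)] \emph{Known time:} $T=1$.
\item[(ii)] \emph{Common slot:} all links are active in the same slot.
\item[(iii)] \emph{Separate slots:} each link is active in one slot of its own
choosing.
\end{enumerate}
In (ii) and (iii), $T=T(n)\to\infty$ and $\log T=o(n)$. Covertness means that the
relative entropy between Willie's observations and noise is at most $\epsilon$.
We measure throughput and key in units of
\[
\Lambda=\sqrt{\epsilon n}\ \text{ nats in (i)},\qquad
\Lambda=\sqrt{n\log T}\ \text{ nats in (ii) and (iii)},
\]
and write $C(\kappa)$ for the capacity at key rate $\kappa$. For a flow $f$ from
Alice to Bob, $\val(f)$ is its value and $gf$ is the vector with entries
$g_ef_e$.

\begin{theorem*}
Let $p=2$ in models (i) and (ii), and $p=\infty$ in model (iii). If $g_e\ge24$ on
every link, then for every $\kappa\ge0$,
\begin{equation}\label{eq:main}
C(\kappa)=\max\bigl\{\val(f):\ \|gf\|_p\le1,\quad
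\|gf\|_1\le\kappa+\val(f)\bigr\}.
\end{equation}
For an unlimited key, \eqref{eq:main} holds without its second constraint for all
positive gains.
\end{theorem*}

Three classical network problems appear in \eqref{eq:main}.
\begin{itemize}
\item With ample key in models (i) and (ii), $C=1/\sqrt{\mathcal R}$. Here
$\mathcal R$ is the effective resistance between Alice and Bob when link $e$ has
resistance $g_e^2$.
\item With ample key in model (iii), $C$ is the maximum flow when link $e$ has
capacity $1/g_e$.
\item For small $\kappa$, in all three models, $C(\kappa)=\kappa/(\ell-1)$. Here
$\ell$ is the distance from Alice to Bob when link $e$ has length $g_e$.
\end{itemize}
For example, take $m$ disjoint paths of $h$ hops with equal gains $g$. The
capacity is $\min\{g^{-1}\sqrt{m/h},\,\kappa/(gh-1)\}$ in (i) and (ii), and
$\min\{m/g,\,\kappa/(gh-1)\}$ in (iii). Thus ignorance of time does more in a
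network than supply the factor $\sqrt{\log T}$. It removes the penalty for the
number of hops and makes parallel paths add linearly. It does not lower the price
in key.

Achievability uses routing and standard link codes. The main work is
Theorem~\ref{th:two}, an inequality for arbitrary interaction between two
parties, which we apply to the two sides of every cut.

Section~\ref{sec:pre} defines the model. Sections~\ref{sec:ach} and
\ref{sec:conv} prove achievability and the converse. Section~\ref{sec:disc}
discusses earlier work, and Section~\ref{sec:concl} concludes.

\section{Prerequisites}\label{sec:pre}
\subsection{Channel Model}
The network is a fixed connected graph with nodes $\mathcal V$ and links
$\mathcal L$. Alice and Bob are distinct nodes. Links are half-duplex: a public
schedule, chosen by the designer, gives each link a direction in each of the $nT$
periods. If the sender on link $e$ transmits $X_{e,i}$ in period $i$, then the
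other endpoint and Willie receive, respectively,
\[
Y_{e,i}=X_{e,i}+N_{e,i},\qquad Z_{e,i}=\sqrt{g_e}\,X_{e,i}+N'_{e,i}.
\]
All noise variables are independent $\mathcal N(0,1)$. Symbols obey a peak
constraint $X_{e,i}^2\le P_{\max}$, with $0<P_{\max}<\infty$. For the single link
of \cite{bash16}, $g=\sigma_{\rm b}^2/\sigma_{\rm w}^2$.

Alice holds a message $W$, uniform on $M$ values. All nodes know a discrete key
$K$, and each has private randomness. These variables are independent. A node's
symbol is any function of $K$, its private randomness, the symbols it received in
earlier periods and, for Alice, $W$. Bob estimates $W$ with average error
probability $\delta$. Willie knows the protocol but none of this randomness.

In model (ii), all nonzero symbols must lie in one slot with probability one. In
model (iii), this is required of each link separately. Agreement on a slot is not
free: it must come from $K$ or from communication.

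Orient the links arbitrarily. A flow is a vector $f\in\mathbb R^{\mathcal L}$ that
is conserved at all nodes other than Alice and Bob, and $\val(f)$ is the net
outflow from Alice.

\subsection{Hypothesis Testing}
Under $H_0$ every node sends zeros, and Willie's observations have the standard
Gaussian law $Q_0$. Under $H_1$ the protocol runs, and their law is $Q$. We
require $D(Q\|Q_0)\le\epsilon$ for a fixed $\epsilon>0$. By Pinsker's inequality,
every detector then has
$\mathbb P_{\rm FA}+\mathbb P_{\rm MD}\ge1-\sqrt{\epsilon/2}$.

The capacity $C(\kappa)$ is the supremum of $\liminf\Lambda^{-1}\log M$ over
sequences of such protocols with $\delta\to0$ and
$\limsup\Lambda^{-1}H(K)\le\kappa$. Logarithms are natural, $|\cdot|$ is the
Euclidean norm, and $\TV$ is total variation distance.

For a bounded random vector $X$ and an independent standard Gaussian vector $G$,
let $\DD(X)$ be the relative entropy of the law of $X+G$ from that of $G$. Since
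$\DD(X)=\frac12\E|X|^2-I(X;X+G)$, the I-MMSE formula \cite{guo05} gives
\begin{equation}\label{eq:immse}
\DD(X)=\frac12\int_0^1\E\bigl|\E[X\mid\sqrt\tau X+G]\bigr|^2\,d\tau .
\end{equation}

\section{Achievability}\label{sec:ach}
\subsection{Proof Idea and Preliminaries}
We route the message along a flow and decode at every relay. On each link, the
key makes the codeword look to Willie like a sequence of independent random
signs. It then suffices to analyze that ideal signal. Both lemmas below are proved
in Appendix~\ref{app:link}. The first uses the resolvability method of
\cite{hayashi06,bloch16}.

Consider one link of gain $g$ and a codebook $x(w,k)\in\{-a,a\}^{n'}$ of energy
$\cE=n'a^2$. It is indexed by $M'$ messages and $K'$ key values, both uniform. Let
$Q_w$ be Willie's law given $w$, and let $\bar Q$ be his law when the symbols are
independent random signs of amplitude $a$.

\begin{lemma}\label{lem:link}
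Fix $g>0$ and $\xi\in(0,1)$. There is $c>0$ such that the following holds whenever
$\cE$ is large enough, $a^2\le\xi/4$ and $\log M'\le(1-\xi)\cE/2$. Some codebook
has average error probability at most $e^{-c\cE}$ and satisfies
\begin{enumerate}
\item[(a)] $\TV(\E_wQ_w,\bar Q)\le e^{-c\cE}$, if $\log(M'K')\ge(1+\xi)g\cE/2$;
\item[(b)] $\E_w\TV(Q_w,\bar Q)\le e^{-c\cE}$, if $\log K'\ge(1+\xi)g\cE/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cont}
Let $X,X'\in\mathbb R^d$ have norms at most $r$, and let $\vartheta$ be the total
variation distance between the laws of $X+G$ and $X'+G$. Then
$\DD(X)\le\DD(X')+2r(\sqrt d+2r)\sqrt\vartheta$.
\end{lemma}

A random sign received at SNR $u$ has likelihood ratio
$\phi_u(z)=e^{-u/2}\cosh(\sqrt u\,z)$. Under standard Gaussian noise,
$\E\phi_u=1$, $\E(\phi_u-1)^2=\cosh u-1$ and $\E|\phi_u-1|^3=O(u^3)$. Taylor
expansion gives, as $u\to0$ with $\xi\in(0,1)$ fixed,
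\begin{equation}\label{eq:taylor}
\E[\phi_u\log\phi_u]\le\frac{u^2}4+O(u^3),\qquad
\log\E\phi_u^{1+\xi}\le\xi(1+\xi)\frac{u^2}4+O(u^3).
\end{equation}

\subsection{Routing Along a Flow}
\begin{theorem}[Achievability]\label{th:ach}
Let $f$ be a flow with $\|gf\|_p\le1$. Then $C(\infty)\ge\val(f)$. If all
$g_e>1$, then $C(\kappa)\ge\val(f)$ whenever $\kappa\ge\|gf\|_1-\val(f)$.
\end{theorem}

\begin{IEEEproof}
\textbf{Construction:} We may assume $\val(f)>0$. Cancel the cycles of $f$, which
increases no $|f_e|$. Discard the unused links and orient the others along the
flow. Number the nodes $0,\dots,|\mathcal V|-1$ so that every link leads to a
higher number, and write $f$ as a sum of path flows.

Fix $\xi\in(0,1/2)$. Split the message into independent pieces, giving
$(1-2\xi)v\Lambda$ nats to a path of value $v$. Link $e$ then carries
$(1-2\xi)f_e\Lambda$ nats. Give it the energy
\[
\cE_e=2(1-\xi)f_e\Lambda
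\]
and an independent key of $g_ef_e\Lambda$ nats. If the link leaves Alice and
$g_e>1$, shorten this key by the number of nats that the link carries. The
hypotheses of Lemma~\ref{lem:link}(a) then hold on the links leaving Alice, and
those of Lemma~\ref{lem:link}(b) hold on all other links. The inequalities are
strict, so rounding has no effect.

In models (i) and (ii), choose $J$ with $J/(J+|\mathcal V|)>1-\xi$ and divide the
slot into $J+|\mathcal V|$ equal frames. Divide every message piece, energy and
key into $J$ equal parts. Node $k$ sends the $j$th parts in frame $j+k$, by which
time it has decoded them. In model (ii) the key also selects the slot uniformly.

In model (iii), divide time into $|\mathcal V|$ epochs of
$T'=\lfloor T/|\mathcal V|\rfloor$ slots. Each link leaving node $k$ uses one
whole slot of epoch $k$, selected uniformly and independently by the key.

In every case a link is active for $n_*\ge(1-\xi)n$ periods. Its power
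$\cE_e/n_*$ tends to zero, so the peak constraint holds for large $n$.

\textbf{Analysis (Willie):} Let $\bar Q$ be Willie's law when every codeword is
replaced by independent random signs. We compare $Q$ with $\bar Q$ in three steps,
conditionally on the slot choices.

First, hand every relay the correct data. This changes the law by at most the
probability of a decoding error. Next, apply Lemma~\ref{lem:link}(b) to the links
that do not leave Alice. After this replacement, their observations are
independent of the message. Finally, the links that leave Alice carry disjoint,
independent parts of the message, so Lemma~\ref{lem:link}(a) applies to them.
Hence $\TV(Q,\bar Q)\le e^{-c'\Lambda}$ for some $c'>0$. Since
$\log(nT)=o(\Lambda)$, Lemma~\ref{lem:cont} yields
\[
D(Q\|Q_0)\le D(\bar Q\|Q_0)+o(1).
\]

Willie's SNR per active symbol of link $e$ is $u_e=g_e\cE_e/n_*\to0$, and
\begin{equation}\label{eq:budget}
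n_*u_e^2/4\le(1-\xi)(g_ef_e)^2\Lambda^2/n .
\end{equation}
In model (i), \eqref{eq:taylor} and \eqref{eq:budget} give
$D(\bar Q\|Q_0)\le(1-\xi+o(1))\epsilon$.

In model (ii), the likelihood ratio is $T^{-1}\sum_t\Phi_t$, where $\Phi_t$ is a
product of factors $\phi_{u_e}$ over slot $t$. In an unused slot $\Phi_t$ has mean
one. Apply Jensen's inequality to the unused slots, and then use
$\log(1+v)\le v^\xi/\xi$:
\[
D(\bar Q\|Q_0)\le\frac{\E_{Q_0}\Phi_1^{1+\xi}}{\xi\,T^{\xi}}
\le\frac1\xi\,T^{\,\xi[(1+\xi)(1-\xi)-1+o(1)]}\longrightarrow0 .
\]
In model (iii), $\bar Q$ is a product over links. The same bound applies to each
link with $T'$ in place of $T$, because $g_ef_e\le1$ and $\log T'\sim\log T$.
Thus the protocol is covert for large $n$ in all three models.

\textbf{Analysis (Bob):} There are finitely many decoding steps, and each fails
with vanishing probability. The throughput is $(1-2\xi)\val(f)$, which proves the
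first claim.

If all $g_e>1$, the key rate is $\|gf\|_1-(1-2\xi)\val(f)$, since the slot indices
cost only $O(\log T)=o(\Lambda)$ nats. Here $\|gf\|_1>\val(f)$, so $\kappa>0$.
Apply the construction to $tf$ with $t<1$, and take $\xi$ so small that the key
rate is at most $\kappa$. Letting $\xi\to0$ and then $t\to1$ proves the second
claim.
\end{IEEEproof}

\section{Converse}\label{sec:conv}
\subsection{Proof Idea and Preliminaries}
Given the key and the message, the two sides of a cut run a protocol with no
shared randomness. We show that neither side can gather more than $1/g$ of
Willie's evidence against silence. This is not ordinary data processing, because
each side knows its own randomness and Willie does not.

A \emph{two-party protocol} is a finite sequence of uses of a unit-noise AWGN
channel, each in a prescribed direction between parties $a$ and $b$. The parties
have independent random seeds $\omega_a,\omega_b$ in standard Borel spaces. Their
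views are $A=(\omega_a,Y^a)$ and $B=(\omega_b,Y^b)$, where $Y^a$ and $Y^b$ list the
symbols they receive. They send bounded vectors $X^a=X^a(A)$ and $X^b=X^b(B)$.
Each symbol depends only on the sender's seed and earlier receptions.

Let $P$ be the law of $(A,B)$, with marginals $P_a$ and $P_b$. Let $P_a^0$ and
$P_b^0$ be the laws of the views when only noise is received, and put
\[
d_a=D(P_a\|P_a^0),\qquad d_b=D(P_b\|P_b^0).
\]
By causality, $P$ has density
\begin{equation}\label{eq:L}
L(A,B)=\exp\Bigl(\ip{X^a}{Y^b}-\tfrac12|X^a|^2+\ip{X^b}{Y^a}-\tfrac12|X^b|^2\Bigr)
\end{equation}
with respect to $P_a^0\times P_b^0$. In particular,
\begin{equation}\label{eq:Delta}
\Delta:=D(P\|P_a^0\times P_b^0)=\tfrac12\E\bigl(|X^a|^2+|X^b|^2\bigr)<\infty .
\end{equation}

\begin{theorem}[Interactive data processing]\label{th:two}
For every two-party protocol and every $g\ge24$,
\[
g\,(d_a+d_b)\le\DD(\sqrt g\,X^a)+\DD(\sqrt g\,X^b).
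\]
\end{theorem}

Deterministic signals give equality. The proof couples two copies of each party.
Willie's evidence forces the copies' signals to be nearly orthogonal unless the
copies share much information, and the dynamics of the protocol bound how much
they can share. The first of these facts is the next lemma, proved in
Appendix~\ref{app:overlap}.

\begin{lemma}\label{lem:overlap}
If $X_1$ and $X_2$ are bounded random vectors with the same law and any joint
distribution, then
\[
\E\ip{X_1}{X_2}\le I(X_1;X_2)+\DD(\sqrt2\,X_1).
\]
\end{lemma}

For the second fact we express relative entropy as a squared norm.

\begin{lemma}[Verd\'u \cite{verdu10}]\label{lem:verdu}
Let $Y$ be real with $\E Y^2<\infty$. Let $\mathcal F$ be a $\sigma$-field, and let
$m$ be bounded and $\mathcal F$-measurable. With $G\sim\mathcal N(0,1)$ independent
of everything else, put $V_s=\sqrt s\,Y+G$ and $U_s=Y-\sqrt s\,G$. Then
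\[
\E\,D\bigl(P_{Y|\mathcal F}\,\|\,\mathcal N(m,1)\bigr)
=\frac12\int_0^\infty\E\bigl(\E[U_s\mid\mathcal F,V_s]-m\bigr)^2\frac{ds}{(1+s)^2}.
\]
If $P_{Y|\mathcal F}=\mathcal N(m,1)$, then $\E[U_s\mid\mathcal F,V_s]=m$.
\end{lemma}

The theorem of \cite{verdu10} states that, for laws with finite second moments,
$D(P'\|P'')$ is half the integral over $s>0$ of the mean squared difference, under
$P'$, between the conditional-mean estimators of $Y$ from $V_s$ designed for $P'$
and for $P''$. For $P''=\mathcal N(m,1)$ that estimator is
$(m+\sqrt sV_s)/(1+s)$. Since $U_s=(1+s)Y-\sqrt sV_s$, applying the theorem
conditionally on $\mathcal F$ gives the displayed formula. The last claim holds
because $U_s$ and $V_s$ are then conditionally independent.

\subsection{Two Parties}
\begin{IEEEproof}[Proof of Theorem~\ref{th:two}]
\textbf{Step 1: a coupling of four views.}
Let $\mathcal C$ be the set of laws of $(A_1,A_2,B_1,B_2)$ under which each of the
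four pairs $(A_k,B_j)$ has law $P$. Let
$P^0=P_a^0\times P_a^0\times P_b^0\times P_b^0$.

One member $\mu'$ of $\mathcal C$ is built as follows. Draw $B_1\sim P_b$. Draw
$A_1,A_2$ independently from $P$ conditioned on $B_1$. Then draw $B_2$ as a
conditionally independent copy of $B_1$ given $(A_1,A_2)$. By the chain rule, the
triple $(A_1,A_2,B_1)$ has relative entropy $2\Delta-d_b$ from its reference law.
Therefore
\begin{equation}\label{eq:start}
D(\mu'\|P^0)=2(2\Delta-d_b)-D(\mu'_{A_1A_2}\|P_a^0\times P_a^0)
\le4\Delta-2d_a-2d_b .
\end{equation}

The set $\mathcal C$ is convex and closed in total variation, and it contains a law
of finite relative entropy. By \cite[Thm.~2.1]{csiszar75}, $D(\cdot\|P^0)$ has a
minimizer $\mu$ on $\mathcal C$, which is unique by strict convexity. All
expectations below are under $\mu$.

By uniqueness, $\mu$ is invariant under exchanging $A_1$ with $A_2$, and under
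exchanging $B_1$ with $B_2$. Moreover, $B_1$ and $B_2$ are independent given
$(A_1,A_2)$. Indeed, replacing their conditional law by the product of its
marginals stays in $\mathcal C$ and lowers the relative entropy by
$I(B_1;B_2|A_1,A_2)$. The same holds with the parties exchanged. Writing
$X_k^a=X^a(A_k)$ and $X_j^b=X^b(B_j)$, we get, for $k,j\in\{1,2\}$,
\begin{equation}\label{eq:alpha}
\E\ip{X_1^a}{X_2^a}=\E\bigl|\E[X_k^a|B_1,B_2]\bigr|^2,\qquad
\E\ip{X_1^b}{X_2^b}=\E\bigl|\E[X_j^b|A_1,A_2]\bigr|^2 .
\end{equation}
Define the excess overlaps
\[
\alpha=\E\ip{X_1^a}{X_2^a}-2d_b,\qquad\beta=\E\ip{X_1^b}{X_2^b}-2d_a .
\]

\textbf{Step 2: a causal reference system.}
Let $R$ be the law of the system with four independent seeds in which each copy of
a party hears the \emph{sum} of the signals of the two copies of the other party,
plus its own independent noise. Expanding the squares and comparing with
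\eqref{eq:L} gives
\[
\frac{dR}{dP^0}=e^{-2\ip{X_1^a}{X_2^a}-2\ip{X_1^b}{X_2^b}}\prod_{k,j}L(A_k,B_j).
\]
Each $\log L(A_k,B_j)$ has mean $\Delta$. Hence, by \eqref{eq:start},
\begin{align}
D(\mu\|R)&=D(\mu\|P^0)-4\Delta+2(\alpha+2d_b)+2(\beta+2d_a)\nonumber\\
&\le2\alpha+2\beta+2d_a+2d_b .\label{eq:muR}
\end{align}

\textbf{Step 3: the information shared by two copies.}
Reveal the four seeds first. Then, for each channel use in turn, reveal the symbol
received by copy $1$ and the symbol received by copy $2$.

Fix $j\in\{1,2\}$, and let $Y_i$ range over the symbols received by $B_j$. They
have finite second moments because $(A_1,B_j)\sim P$. Attach to each $Y_i$ the
variables $V_{i,s},U_{i,s}$ of Lemma~\ref{lem:verdu}. For a family $w=(w_{i,s})$ of
random variables, set
\[
\|w\|^2=\sum_i\int_0^\infty\E w_{i,s}^2\,\frac{ds}{(1+s)^2}.
\]
Let $\Pi_1w$, $\Pi_2w$ and $\Pi_4w$ be the conditional expectations of $w_{i,s}$
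given $V_{i,s}$ and those variables revealed before $Y_i$ that belong,
respectively, to $B_j$, to $(B_1,B_2)$, and to all four views. These are nested
orthogonal projections. Regard $X_1^a$ and $X_2^a$ as families that are constant
in $s$, and put
\[
m=X_1^a+X_2^a,\qquad w_j=\Pi_4U,\qquad\bar x=\Pi_1w_j .
\]
By the chain rule and Lemma~\ref{lem:verdu}, $d_b=\frac12\|\bar x\|^2$, and the
symbols received by $B_j$ contribute
\[
\tfrac12\|\Pi_2w_j\|^2\ \text{ to }D(\mu_{B_1B_2}\|P_b^0\times P_b^0),\qquad
\tfrac12\|w_j-m\|^2\ \text{ to }D(\mu\|R).
\]
In particular, all these norms are finite.

Since $(A_k,B_j)\sim P$, the law of $Y_i$ given the past of $A_k$ and $B_j$ is
$\mathcal N(X_{k,i}^a,1)$. The last claim of Lemma~\ref{lem:verdu} and the tower
property give $\Pi_1X_k^a=\bar x$ for both $k$. The projection $\Pi_2$ conditions
only on functions of $(B_1,B_2)$ and independent noise. Thus, by \eqref{eq:alpha},
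\begin{equation}\label{eq:excess}
\|\Pi_2X_k^a-\bar x\|^2=\|\Pi_2X_k^a\|^2-\|\bar x\|^2\le\alpha .
\end{equation}
In particular, $\alpha\ge0$.

Put $v_j=w_j-m+\bar x$. Then $\Pi_1v_j=0$, so
\[
\tfrac12\|w_j-m\|^2=\tfrac12\|v_j\|^2+d_b .
\]
Let $J_b$ be the mutual information between the seeds of $B_1$ and $B_2$, and
define
\[
H_b=J_b+\tfrac12\|v_1\|^2+\tfrac12\|v_2\|^2 .
\]
Define $J_a$ and $H_a$ symmetrically. The four seeds contribute at least $J_a+J_b$
to $D(\mu\|R)$, because they are independent under $R$. Hence
$D(\mu\|R)\ge H_a+H_b+2d_a+2d_b$, and \eqref{eq:muR} gives
\begin{equation}\label{eq:H}
H_a+H_b\le2\alpha+2\beta .
\end{equation}

On the other hand, $I(B_1;B_2)=D(\mu_{B_1B_2}\|P_b^0\times P_b^0)-2d_b$. The seeds
contribute $J_b$ to this quantity, and the symbols of $B_j$ contribute
\[
\tfrac12\|\Pi_2w_j\|^2-\tfrac12\|\bar x\|^2=\tfrac12\|\Pi_2w_j-\bar x\|^2 .
\]
Now $\Pi_2w_j-\bar x=\Pi_2v_j+(\Pi_2m-2\bar x)$, and
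$\|\Pi_2m-2\bar x\|^2\le4\alpha$ by \eqref{eq:excess}. The contribution of $B_j$ is
therefore at most $\|v_j\|^2+4\alpha$. Summing over $j$ gives
$I(B_1;B_2)\le2H_b+8\alpha$. Symmetrically, $\beta\ge0$ and
$I(A_1;A_2)\le2H_a+8\beta$. With \eqref{eq:H},
\begin{equation}\label{eq:twelve}
I(A_1;A_2)+I(B_1;B_2)\le12(\alpha+\beta).
\end{equation}

\textbf{Step 4: Willie's evidence.}
Apply Lemma~\ref{lem:overlap} to $\sqrt{g/2}\,X_1^a$ and $\sqrt{g/2}\,X_2^a$, and
then to the signals of $b$:
\begin{align*}
g\,d_b+\tfrac g2\alpha&\le I(A_1;A_2)+\DD(\sqrt g\,X^a),\\
g\,d_a+\tfrac g2\beta&\le I(B_1;B_2)+\DD(\sqrt g\,X^b).
\end{align*}
Add these inequalities and use \eqref{eq:twelve}. Since $g/2\ge12$ and
$\alpha,\beta\ge0$, the theorem follows.
\end{IEEEproof}

\noindent\emph{Remark:} Theorem~\ref{th:two} is false for $g<2$. Let $b$ send a
random sign with amplitude $t$, and let $a$ return the sign it receives with the
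same amplitude. As $t\to\infty$, we have $d_a=t^2/2-\log2+o(1)$ and
$d_b=t^2/2-o(1)$, while each term on the right is $gt^2/2-\log2+o(1)$. The left
side then exceeds the right by $(2-g)\log2+o(1)$.

\subsection{Networks}
Let $X_e$ be the vector of all symbols sent on link $e$, in both directions, and
let $\cE_e=\E|X_e|^2$. The next theorem extracts a flow from an arbitrary
protocol. It holds for all $n$ and $T$, with no restriction on timing.

\begin{theorem}[Converse]\label{th:conv}
Suppose that $r=(1-\delta)\log M-\log2$ is positive. Then there is a flow $f$ with
$\val(f)=r$ and $|f_e|\le\cE_e/2$ on every link. If all $g_e\ge24$, this flow can
be chosen so that also
\begin{equation}\label{eq:key}
\|gf\|_1\le H(K)+\log M+D(Q\|Q_0).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take a cut that separates Alice from Bob, and let $\mathcal S$ be the set of links
that cross it. Condition on $(K,W)$. Treat Alice's side as party $a$ and Bob's side
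as party $b$. The seed of a side consists of the private randomness of its nodes
and the noises on its internal links. Order the uses of the links in $\mathcal S$
by period, breaking ties arbitrarily. This is a two-party protocol, and $P_b^0$
does not depend on $(K,W)$.

Bob's estimate is a function of $K$ and the view $B$. It is correct with
probability $1-\delta$ under the true law, and with probability $1/M$ under
$P_{KW}\times P_b^0$. Data processing gives
\begin{equation}\label{eq:fano}
\E\,d_b=D(P_{KWB}\|P_{KW}\times P_b^0)\ge r ,
\end{equation}
where the expectation is over $(K,W)$. By \eqref{eq:Delta},
$\sum_{e\in\mathcal S}\cE_e/2\ge r$. This holds for every cut, so the max-flow
min-cut theorem for undirected graphs proves the first claim.

Now suppose that all $g_e\ge24$. For $\tau\in[0,1]$, let $Z^\tau$ be the
observation of a warden whose gains are $\tau g_e$. Define the \emph{exposure} of
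link $e$ by
\[
\rho_e=\frac12\int_0^1\E\bigl|\E[X_e\mid Z^\tau,K,W]\bigr|^2d\tau
\le\frac{\cE_e}2 .
\]
The warden's noise is independent of the signals, so \eqref{eq:immse} applies
conditionally on $(K,W)$. It gives
\begin{equation}\label{eq:sumrho}
\sum_eg_e\rho_e=\E\,D(Q_{Z|K,W}\|Q_0)=I(K,W;Z)+D(Q\|Q_0).
\end{equation}

Return to the cut $\mathcal S$. An observation of $X^a$ alone with gain $24\tau$ can
be simulated from $Z^\tau$, and so can an observation of $X^b$. Degrading an
observation cannot increase the second moment of a conditional mean. Apply
\eqref{eq:immse} once more, then Theorem~\ref{th:two} with $g=24$, and then
\eqref{eq:fano}:
\[
\sum_{e\in\mathcal S}\rho_e
\ge\frac1{24}\,\E\bigl[\DD(\sqrt{24}X^a)+\DD(\sqrt{24}X^b)\bigr]
\ge\E\,d_b\ge r .
\]
Here $\DD$ is evaluated conditionally on $(K,W)$.

The same vector $\rho$ serves for all cuts. Hence there is a flow of value $r$ with
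$|f_e|\le\rho_e$. Since $I(K,W;Z)\le H(K)+\log M$, inequality \eqref{eq:key} follows
from \eqref{eq:sumrho}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the main theorem]
Theorem~\ref{th:ach} gives the lower bound. For the upper bound we first limit the
energies. Let $\mathcal L'$ be a set of links whose nonzero symbols lie in one
random slot $t$. Thus $\mathcal L'=\mathcal L$ in models (i) and (ii), and
$\mathcal L'$ is any single link in model (iii).

Put $\psi(u)=\frac12(u-\log(1+u))$, which is convex. By the Gaussian
maximum-entropy bound, a random vector in $\mathbb R^n$ with mean squared norm
$n(1+u)$ has relative entropy at least $n\psi(u)$ from standard noise. Revealing
$t$ raises Willie's relative entropy by at most $\log T$. Relative entropy from a
product law is superadditive over the links. Applying these facts given $t$, and
then Jensen's inequality, we obtain
\[
\sum_{e\in\mathcal L'}n\,\psi(g_e\cE_e/n)\le\epsilon+\log T .
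\]
The right side is $o(n)$, and $\psi(u)\sim u^2/4$ as $u\to0$. Consequently
\[
\sum_{e\in\mathcal L'}(g_e\cE_e/2)^2\le(1+o(1))\Lambda^2 .
\]

Take a sequence of protocols with positive throughput. The flows of
Theorem~\ref{th:conv} satisfy $\|gf\|_p\le(1+o(1))\Lambda$. Thus $\log M=O(\Lambda)$
and, as $\delta\to0$, $\val(f)=\log M-o(\Lambda)$. Along a subsequence, $f/\Lambda$
converges to a flow whose value is at least the throughput and which satisfies the
first constraint of \eqref{eq:main}. If all $g_e\ge24$, it satisfies the second
constraint by \eqref{eq:key}.
\end{IEEEproof}

The three special cases in the Introduction follow from \eqref{eq:main}. The first
uses Thomson's principle: the minimum of $\|gf\|_2^2$ over unit flows is
$\mathcal R$. The second is immediate. The third uses
$\|gf\|_1\ge\ell\,\val(f)$, with equality along a shortest path.

\section{Discussion}\label{sec:disc}
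\subsection{Relationship with Secret-Key Agreement}
When the receivers' noises are independent, public discussion yields secret key
against an eavesdropper with any finite advantage \cite{maurer93}. Tahmasbi and
Bloch \cite{tahmasbi19} used this to expand a key covertly, in a model where a
public channel is available and is not itself suspicious. In our model the
discussion must be hidden too. The main theorem shows that, against a warden with
an advantage of $24$, no such scheme anywhere in the network improves the
key--throughput tradeoff.

Data-processing inequalities for interactive protocols appear in
\cite{liu17,hadar19}. There the correlation between the parties is given in
advance and the messages are noiseless. In Theorem~\ref{th:two} the protocol itself
creates the correlation through noisy channels.

Several ingredients of our proof are borrowed. Conditionally independent copies
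are the device of Zhang and Yeung \cite{zhang98}, and $\mu'$ is the coupling used in
entropy proofs of Sidorenko's inequality for the four-cycle \cite{szegedy14}.
Lemma~\ref{lem:verdu} is equivalent to F\"ollmer's drift representation of relative
entropy. Lemma~\ref{lem:overlap} combines a potential from entropic optimal
transport \cite{nutz22} with Bargmann's space of entire functions
\cite{bargmann61}.

\subsection{Related Work in Covert Communication}
For one link used in one direction, keyless codes for a weak warden were found in
\cite{che13}, and the key requirement was determined in \cite{bloch16,bounhar24}.
With random slot selection, Wang, Arumugam and Bloch \cite{wang25} bounded the
capacity within a factor of $\sqrt2$. For a single link with unlimited key,
\eqref{eq:main} equals their upper bound. The contribution here concerns networks
and the key they consume.

Sheikholeslami et al.\ \cite{sheikholeslami18} select a single covert route for
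prescribed relaying schemes, using additive link costs. Kadhe et al.\
\cite{kadhe14} study disjoint paths of which the adversary taps only some. Other
results concern particular topologies, including degraded relay channels
\cite{arumugam18}, interference channels \cite{cho20}, degraded broadcast channels
\cite{steinberg26} and two-way channels with an alarm \cite{erdogan25}. Scaling laws
for large wireless networks are given in \cite{cho20b}. We know of no earlier exact
key--throughput tradeoff for general topologies with unrestricted relaying and
feedback.

Koetter, Effros and M\'edard \cite{koetter11} showed that, in the absence of an
adversary, noisy point-to-point links can be replaced by noiseless ones without
changing the capacity of a network. Theorem~\ref{th:conv} is a covert counterpart
for one session: link $e$ behaves as a noiseless pipe whose use costs $g_e$ nats of
key or message entropy per nat carried.

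\section{Conclusion and Future Work}\label{sec:concl}
The covert capacity of a network of Gaussian links is the value of the flow problem
\eqref{eq:main}. Willie's ignorance of time determines the norm in the first
constraint, and the key determines the second.

The result has limits. The constant $24$ comes from our proof, and the best
constant in Theorem~\ref{th:two} lies between $2$ and $24$. We have not determined
the key-limited capacity for smaller gains. The converse uses relative entropy as
the measure of covertness. Finally, we treat one session over orthogonal links.
Several sessions, and wireless networks with broadcast and interference, are not
covered.

\appendices
\section{Proofs of Lemmas~\ref{lem:link} and \ref{lem:cont}}\label{app:link}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:link}]
Draw all symbols independently and uniformly from $\{-a,a\}$. Given the key, the
receiver outputs the unique message whose codeword has inner product greater than
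$(1-\xi/4)\cE$ with the received vector $Y$. For the true codeword this inner product
is $\mathcal N(\cE,\cE)$, so it fails the test with probability at most
$e^{-\xi^2\cE/32}$. For any other codeword $x'$,
\[
\E e^{\ip{x'}{Y}}=\bigl(e^{a^2/2}\cosh a^2\bigr)^{n'}\le e^{(1+a^2)\cE/2}.
\]
By Markov's inequality and the union bound, a wrong codeword passes the test with
probability at most $e^{-\xi\cE/8}$.

Let $\lambda_x$ be Willie's likelihood ratio for codeword $x$ against noise. When $x$
is sent, $\log\lambda_x\sim\mathcal N(g\cE/2,g\cE)$. Put $\theta=(1+\xi/2)g\cE/2$, and
split $\lambda_x$ according to whether it exceeds $e^\theta$. The lower part has second
moment at most $e^\theta$ under noise. Bound the fluctuation of its average by the
variance, and bound the upper part by its total mass. The mixture over $S$ independent
codewords is then at expected total variation distance at most
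\[
\tfrac12\sqrt{e^\theta/S}+\mathbb P(\log\lambda_x>\theta)
\le\tfrac12\sqrt{e^\theta/S}+e^{-\xi^2g\cE/32}
\]
from $\bar Q$. Take $S=M'K'$ for (a) and $S=K'$ for (b). In each case the bound is
exponentially small in $\cE$. Some codebook does at least as well as the average for
the sum of the error probability and this distance.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cont}]
Let $\lambda,\lambda'$ be the likelihood ratios of $X+G$ and $X'+G$ against $G$. Then
$|\log\lambda(z)|\le r|z|+r^2/2$. Take expectations under the law of $G$. Convexity of
$v\log v$ and the Cauchy--Schwarz inequality give
\[
\DD(X)-\DD(X')\le\E[(\lambda-\lambda')\log\lambda]
\le\sqrt{2\vartheta}\,\sqrt{\E[(\lambda+\lambda')\log^2\lambda]} .
\]
Under either mixture, $|z|$ has root mean square at most $\sqrt d+r$. The last factor
is therefore at most $\sqrt2\,r(\sqrt d+2r)$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}
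We use the Donsker--Varadhan inequality
$\E_{P'}h\le D(P'\|P'')+\log\E_{P''}e^h$.

Let $\pi$ be the law of $X_1$. On its compact support, the kernel $e^{\ip{x}{x'}}$ is
continuous and positive. By the existence and uniqueness theorem for Schr\"odinger
potentials \cite{nutz22}, there are positive functions $h_1,h_2$, unique up to the
rescaling $(ch_1,h_2/c)$, such that $h_1(x)h_2(x')e^{\ip{x}{x'}}\pi(dx)\pi(dx')$ has
both marginals equal to $\pi$. The kernel is symmetric, so we may take $h_1=h_2=h$.
The kernel is bounded below, so $h$ is integrable.

For complex vectors $z$, extend $\ip{\cdot}{\cdot}$ bilinearly and define
\[
F(z)=\int e^{\ip{z}{x'}}h(x')\,\pi(dx').
\]
This is an entire function of at most exponential growth, and $F=1/h$ holds
$\pi$-almost everywhere. The Donsker--Varadhan inequality with reference law
$\pi\times\pi$ gives
\begin{equation}\label{eq:dv1}
\E\ip{X_1}{X_2}-2\,\E\log F(X_1)\le I(X_1;X_2)
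+\log\iint e^{\ip{x}{x'}}h(x)h(x')\,d\pi\,d\pi=I(X_1;X_2).
\end{equation}

Let $\zeta=(G+\mathrm{i}G')/\sqrt2$, where $G,G'$ are independent standard Gaussian
vectors, independent of $X_1$. For real $x,x'$,
\[
\E\,e^{\ip{\zeta}{x}+\ip{\bar\zeta}{x'}}
=e^{|x+x'|^2/4-|x-x'|^2/4}=e^{\ip{x}{x'}} .
\]
Hence $\E|F(\zeta)|^2=\iint e^{\ip{x}{x'}}h(x)h(x')\,d\pi\,d\pi=1$.

For fixed $x$ and $\zeta$, the function $t\mapsto F(x+t\zeta)$ is entire. By Jensen's
formula, the average of $\log|F(x+t\zeta)|$ over $|t|=1$ is at least $\log F(x)$. Since
$t\zeta$ has the same law as $\zeta$ when $|t|=1$,
\[
\E\log|F(x+\zeta)|\ge\log F(x).
\]

Finally, $X_1+\zeta=(\sqrt2X_1+G+\mathrm{i}G')/\sqrt2$, so the relative entropy of its
law from that of $\zeta$ is $\DD(\sqrt2X_1)$. A second use of the Donsker--Varadhan
inequality gives
\[
\DD(\sqrt2X_1)\ge\E\log|F(X_1+\zeta)|^2-\log\E|F(\zeta)|^2\ge2\,\E\log F(X_1).
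\]
Together with \eqref{eq:dv1}, this proves the lemma.\hfill$\blacksquare$

\end{document}
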